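\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\setcounter{section}{-1}

\title{\Large\bf Fixed point subsets of crystals and a conjecture of\\
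Belkale and Kumar on tensor product invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Fk$ be the fixed point subalgebra of a diagram automorphism of a
semisimple Lie algebra $\Fg$. Using fixed point subsets of crystals, we prove
the conjecture of Belkale and Kumar that a tensor product of irreducible
$\Fg$-modules with a nonzero invariant still has one when the highest weights
are restricted to $\Fk$. We also obtain a quantitative version for symmetrizable
Kac-Moody algebras, and determine all semisimple subalgebras to which the
invariants themselves restrict nontrivially.
\end{abstract}

\section{Introduction.}

Tensor product multiplicities of semisimple Lie algebras have several
combinatorial descriptions, but it remains hard to tell when they are nonzero.
The non-simply-laced types are especially delicate, since saturation fails for
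them: a multiplicity may vanish even though the root lattice condition holds and
some dilate of the triple of weights occurs. Each of these Lie algebras is the
fixed point subalgebra of a diagram automorphism of a simply-laced one, and
Belkale and Kumar predicted that nonvanishing descends to it without any dilation
(see \cite[Conjecture~47\,(b) of the arXiv version]{BK}, and also
\cite[\S10]{Ku}).

\begin{conj}[Belkale-Kumar]
Let $\Fg$ be a finite-dimensional complex semisimple Lie algebra, $\omega$ a
diagram automorphism, and $\Fk=\Fg^{\omega}$. Let $\lambda^{1},\dots,\lambda^{s}$
be dominant integral weights of $\Fg$, with restrictions
$\ba{\lambda}{}^{1},\dots,\ba{\lambda}{}^{s}$ to $\Fk$. If
$V(\lambda^{1})\otimes\cdots\otimes V(\lambda^{s})$ has a nonzero
$\Fg$-invariant, then
$V_{\Fk}(\ba{\lambda}{}^{1})\otimes\cdots\otimes V_{\Fk}(\ba{\lambda}{}^{s})$
has a nonzero $\Fk$-invariant.
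\end{conj}

This was proved in \cite{BK} for $\Fg$ of type $A$, by means of a theorem on
intersections of Schubert varieties, and by B.~Lee for the pair $(D_{4},G_{2})$
(see \cite[\S10]{Ku}). For the pairs $(D_{n+1},B_{n})$, $n\ge3$, and
$(E_{6},F_{4})$, it has to our knowledge been known only after a dilation of the
weights, through the comparison of eigencones due to Braley and Lee (see
\cite{Ku}). The recent saturation theorem for even spin groups \cite{O} concerns
$\Fg$, and does not remove the dilation for $\Fk$. In this paper, we prove the
conjecture in all cases.

Let us state the results in more detail. Let $\Fg$ be any symmetrizable Kac-Moody
algebra, and $\omega$ a diagram automorphism of order $r$ such that no two nodes
of one orbit are joined. The multiplicity of $V(\lambda+\mu-\beta)$ in
$V(\lambda)\otimes V(\mu)$ is the cardinality of a subset
$\LR(\lambda,\mu;\beta)$ of the crystal $\CB(\infty)$. We construct an explicit
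map
\begin{equation*}
N:\LR(\lambda,\mu;\beta)\longrightarrow
\LR_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta}),
\end{equation*}
where $\Fk$ is the folded Kac-Moody algebra. Moreover, the natural restriction
map between the two multiplicity spaces has rank at least the cardinality of the
image of $N$ (Theorem~\ref{thm:main}). In finite type, we go on to show that
highest weight vectors in tensor products can always be restricted nontrivially
to a semisimple subalgebra if and only if it contains a regular nilpotent element
of $\Fg$ (Theorem~\ref{thm:reg}). This covers all diagram automorphisms, and also
pairs such as $(B_{3},G_{2})$ that do not come from one.

The method is modeled on that of Naito and Sagaki \cite{NS}. They form the tensor
product of Kirillov-Reshetikhin crystals along an $\omega$-orbit, and regard its
fixed point subset, equipped with $\omega$-Kashiwara operators, as a crystal for
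the orbit Lie algebra. We form the product, along the $\omega$-orbit, of a single
element of the upper global basis. Its leading term is an $\omega$-fixed element
of $\CB(\infty)$, whose string at each node is divisible by the order of the
stabilizer of that node. This divisibility places the element in the crystal for
the fixed point subalgebra $\Fk$, and not merely in that for the orbit Lie
algebra.

Three other works are close to ours. The embedding of the crystal for $\Fk$ that
we use is Kashiwara's similarity map \cite{Ka4}. Hong and Shen \cite{HS} summed
tropical points over $\omega$-orbits to transfer nonvanishing of tensor invariants
to the orbit Lie algebra, whose root system is in general dual to that of $\Fk$.
Finally, the block sums of strings that define $N$, and their relation with
restriction to $\Fk$, appear in finite type in Fujita's study of Newton-Okounkov
polytopes \cite{F}; as far as we know, they have not been applied to tensor
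products.

The paper is arranged as follows. In \S\ref{sec:crystal}, we recall what we need
about $\CB(\infty)$ and the upper global basis. In \S\ref{sec:main}, we fix the
notation for diagram automorphisms and state the main result. In
\S\ref{sec:fixed}, we study the relevant fixed points of $\CB(\infty)$, and in
\S\ref{sec:proof}, we prove the main result. In \S\ref{sec:app}, we treat
subalgebras containing a regular nilpotent element, deduce saturation factors for
twisted affine Lie algebras, and give examples that limit possible extensions.

\section{Crystals and tensor product multiplicities.}
\label{sec:crystal}

\subsection{Cartan data.}

Let $A=(a_{ii'})_{i,i'\in I}$ be a symmetrizable generalized Cartan matrix (GCM
for short), and $\Fg=\Fg(A)$ the complex Kac-Moody algebra with Chevalley
generators $E_{i}$, $F_{i}$, simple coroots $h_{i}$, and simple roots
$\alpha_{i}$, so that $\alpha_{i'}(h_{i})=a_{ii'}$. Let $\Fn$ be the subalgebra
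generated by the $E_{i}$. For a dominant integral weight $\lambda$, we denote by
$V(\lambda)$ the irreducible module of highest weight $\lambda$, and set
$\lambda_{i}:=\lambda(h_{i})$. For $\beta=\sum_{i}\beta_{i}\alpha_{i}$ with
$\beta_{i}\in\BZ_{\ge0}$, let $c(\lambda,\mu;\beta)$ be the multiplicity of
$V(\lambda+\mu-\beta)$ in $V(\lambda)\otimes V(\mu)$; it is $0$ if
$\lambda+\mu-\beta$ is not dominant. It depends only on the integers
$\lambda_{i},\mu_{i},\beta_{i}$, and so we regard $\lambda$, $\mu$, and $\beta$ as
elements of $\BZ_{\ge0}^{I}$.

\subsection{The crystal $\CB(\infty)$.}

Let $\CB(\infty)$ be the crystal base of $U_{q}^{-}(\Fg)$, with highest weight
element $u$ and Kashiwara operators $e_{i}$, $f_{i}$. Every element is obtained
from $u$ by applying the $f_{i}$, and these never give $0$. We set
$\ve_{i}(b):=\max\{m\mid e_{i}^{m}b\ne0\}$. We write $e_{i}^{\ast}$ and
$\ve_{i}^{\ast}$ for the conjugates of $e_{i}$ and $\ve_{i}$ under Kashiwara's
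involution $\ast$, and $\CB(\infty)_{\beta}$ for the set of elements of weight
$-\beta$. The crystal of $V(\mu)$ is the subset of $\CB(\infty)$ defined by
$\ve_{i}^{\ast}\le\mu_{i}$ for all $i$. Hence the tensor product rule gives (see
\cite{Ka3})
\begin{equation}\label{eq:LR}
c(\lambda,\mu;\beta)=\#\LR(\lambda,\mu;\beta),
\end{equation}
where
\begin{equation*}
\LR(\lambda,\mu;\beta):=\bigl\{b\in\CB(\infty)_{\beta}\mid
\ve_{i}(b)\le\lambda_{i},\ \ve_{i}^{\ast}(b)\le\mu_{i}
\text{ for all }i\in I\bigr\}.
\end{equation*}

Fix a sequence $\mathbf{i}=(i_{1},i_{2},\dots)$ in which every index occurs
infinitely often. For a finitely supported sequence of integers
$x=(x_{1},x_{2},\dots)$, we set
\begin{equation*}
\gamma_{p}(x):=x_{p}+\sum_{q>p}a_{i_{p}i_{q}}x_{q}.
\end{equation*}

\begin{prop}[{\cite[Theorem~2.2.1]{Ka2}, \cite[\S2]{NZ}}]\label{prop:real}
There is an injection $\iota$ from $\CB(\infty)$ to the set of finitely supported
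sequences, with $\iota(u)=0$, such that the following hold for $x=\iota(b)$.

{\rm(1)} $\ve_{i}(b)=\max\{\gamma_{p}(x)\mid i_{p}=i\}$.

{\rm(2)} $\iota(f_{i}b)$ is obtained by adding $1$ to $x_{p}$, where $p$ is the
least position at which the maximum in {\rm(1)} is attained.

{\rm(3)} $\ve_{i_{1}}^{\ast}(b)=x_{1}$.
\end{prop}

\begin{rem}\label{rem:comm}
If $a_{ii'}=0$, then $f_{i}$ does not change $\gamma_{p}$ for $i_{p}=i'$. So the
Kashiwara operators for $i$ commute with those for $i'$, and they preserve
$\ve_{i'}$.
\end{rem}

The string $\str(b)=(t_{1},t_{2},\dots)$ of $b\in\CB(\infty)$ is defined by
\begin{equation*}
t_{p}:=\ve_{i_{p}}\bigl(e_{i_{p-1}}^{t_{p-1}}\cdots e_{i_{1}}^{t_{1}}b\bigr).
\end{equation*}
It is finitely supported, and $b=f_{i_{1}}^{t_{1}}f_{i_{2}}^{t_{2}}\cdots u$. In
particular, $b$ is determined by its string.

\subsection{The upper global basis.}

Let $\CA=\bigoplus_{\beta}\CA_{\beta}$ be the graded dual of $U(\Fn)$, with the
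product dual to the coproduct. It is a polynomial ring, and hence an integral
domain. We define derivations $D_{i}$ and $D_{i}^{\ast}$ of $\CA$ by
\begin{equation*}
(D_{i}\phi)(X):=\phi(XE_{i}),\qquad (D_{i}^{\ast}\phi)(X):=\phi(E_{i}X)
\qquad\text{for }X\in U(\Fn),
\end{equation*}
and write $D_{i}^{(m)}:=D_{i}^{m}/m!$. Specializing the upper global basis at
$q=1$ gives the following (see \cite[\S5]{Ka1} and \cite[\S14.3]{Lu}).

\begin{prop}\label{prop:G}
There is a basis $\{G(b)\}_{b\in\CB(\infty)}$ of $\CA$, with $G(u)=1$ and
$G(b)\in\CA_{\beta}$ for $b\in\CB(\infty)_{\beta}$, such that
\begin{equation*}
D_{i}^{(m)}G(b)=G(e_{i}^{m}b),\qquad D_{i}^{m+1}G(b)=0
\qquad\text{for }m=\ve_{i}(b).
\end{equation*}
The same holds with $D_{i}^{\ast}$, $e_{i}^{\ast}$, $\ve_{i}^{\ast}$ in place of
$D_{i}$, $e_{i}$, $\ve_{i}$.
\end{prop}

For a nonzero homogeneous $\phi\in\CA$, we set
$\ve_{i}(\phi):=\max\{m\mid D_{i}^{m}\phi\ne0\}$, and define
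$\ve_{i}^{\ast}(\phi)$ in the same way from $D_{i}^{\ast}$. We define
$\str(\phi)$ as above, with $D_{i}^{(t)}$ in place of $e_{i}^{t}$. Thus
$\str(G(b))=\str(b)$. The next lemma is well known (cf.~\cite{BZ}).

\begin{lem}\label{lem:str}
Let $\phi=\sum_{b}z_{b}G(b)$ and $\psi$ be nonzero homogeneous elements of $\CA$.

{\rm(1)} $\ve_{i}(\phi)=\max\{\ve_{i}(b)\mid z_{b}\ne0\}$, and similarly for
$\ve_{i}^{\ast}$.

{\rm(2)} $\str(\phi)$ is the lexicographically largest of the strings $\str(b)$
with $z_{b}\ne0$.

{\rm(3)} Each of $\ve_{i}$, $\ve_{i}^{\ast}$, and $\str$ takes $\phi\psi$ to the
sum of its values at $\phi$ and $\psi$.
\end{lem}

\begin{proof}
Let $m$ be the maximum in (1). Then $D_{i}^{m+1}\phi=0$, and
$D_{i}^{(m)}\phi=\sum_{\ve_{i}(b)=m}z_{b}G(e_{i}^{m}b)$. This is nonzero, because
the elements $e_{i}^{m}b$ are distinct. The argument for $\ve_{i}^{\ast}$ is the
same. This proves (1), and repeating it along $\mathbf{i}$ proves (2).

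If $m=\ve_{i}(\phi)$ and $m'=\ve_{i}(\psi)$, then the Leibniz rule gives
$D_{i}^{m+m'+1}(\phi\psi)=0$ and
$D_{i}^{(m+m')}(\phi\psi)=D_{i}^{(m)}\phi\cdot D_{i}^{(m')}\psi\ne0$. The same
applies to $D_{i}^{\ast}$. Repeating this along $\mathbf{i}$, we obtain (3).
\end{proof}

By part (1), the multiplicity space
\begin{equation*}
\CM(\lambda,\mu;\beta):=\bigl\{\phi\in\CA_{\beta}\mid
D_{i}^{\lambda_{i}+1}\phi=(D_{i}^{\ast})^{\mu_{i}+1}\phi=0
\text{ for all }i\in I\bigr\}
\end{equation*}
has the basis $\{G(b)\mid b\in\LR(\lambda,\mu;\beta)\}$. By part (2), elements of
$\CA_{\beta}$ with distinct strings are linearly independent.

\section{Diagram automorphisms and the main result.}
\label{sec:main}

\subsection{Folded Cartan data.}

Let $\omega$ be a permutation of $I$ of order $r$ such that
$a_{\omega(i)\omega(i')}=a_{ii'}$ for all $i,i'$. Until the end of
\S\ref{sec:proof}, we assume that $\omega$ is \emph{admissible}, that is,
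$a_{ii'}=0$ whenever $i\ne i'$ lie in one orbit. Let $J$ be the set of orbits. For
$j,l\in J$, we set
\begin{equation*}
m_{j}:=r/\#j,\qquad
\ba{a}_{jl}:=\sum_{i\in j}a_{ii'}\quad(\text{for any }i'\in l).
\end{equation*}
Summing $a_{ii'}$ over $j\times l$ in two ways, we see that
\begin{equation}\label{eq:key}
m_{l}\sum_{i'\in l}a_{ii'}=m_{j}\,\ba{a}_{jl}\qquad\text{for all }i\in j.
\end{equation}
The matrix $\ba{A}=(\ba{a}_{jl})$ is a GCM. It is symmetrizable: if $(d_{i})$ is
an $\omega$-invariant symmetrizer of $A$, then the numbers $d_{i}/\#j$, $i\in j$,
symmetrize $\ba{A}$. We set $\Fk:=\Fg(\ba{A})$, and mark the objects attached to
$\Fk$ by a subscript $\Fk$ or by an index from $J$.

The sums $\sum_{i\in j}E_{i}$, $\sum_{i\in j}F_{i}$, and $\sum_{i\in j}h_{i}$
satisfy the Chevalley relations for $\ba{A}$. They act integrably on $\Fg$, and
hence satisfy the Serre relations as well. So $E_{j}\mapsto\sum_{i\in j}E_{i}$
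defines a homomorphism $U(\Fn_{\Fk})\to U(\Fn)$, whose transpose we denote by
\begin{equation*}
\res:\CA\longrightarrow\CA_{\Fk}.
\end{equation*}
If $\Fg$ is finite-dimensional, these sums identify $\Fk$ with $\Fg^{\omega}$.
For simple $\Fg$ and $\omega\ne\mathrm{id}$, the resulting pairs are
$(A_{2n-1},C_{n})$, $(D_{n+1},B_{n})$, $(E_{6},F_{4})$, and $(D_{4},G_{2})$; only
the automorphism of $A_{2n}$ is not admissible.

For $x\in\BZ^{I}$ and $y\in\BZ^{J}$, we define $\ba{x}\in\BZ^{J}$ and
$\Psi y\in\BZ^{I}$ by
\begin{equation*}
\ba{x}_{j}:=\sum_{i\in j}x_{i},\qquad
(\Psi y)_{i}:=m_{j}y_{j}\quad\text{for }i\in j.
\end{equation*}
Then $\ba{\lambda}$, $\ba{\mu}$, and $\ba{\beta}$ are the restrictions of
$\lambda$, $\mu$, and $\beta$ to $\Fk$. Letting $\omega$ act on $\BZ^{I}$ by
$(\omega x)_{\omega(i)}=x_{i}$, we have
\begin{equation}\label{eq:norm}
\Psi\ba{x}=\sum_{k=0}^{r-1}\omega^{k}x,\qquad \ba{\Psi y}=ry.
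\end{equation}

Fix a sequence $\mathbf{j}=(j_{1},j_{2},\dots)$ in which every orbit occurs
infinitely often. From now on, $\mathbf{i}$ is obtained from $\mathbf{j}$ by
replacing each $j_{p}$ with its elements, listed in any order. We label the
positions of $\mathbf{i}$ by the pairs $(p,i)$ with $i\in j_{p}$. We apply the two
operations above to sequences block by block:
\begin{equation*}
\ba{t}_{p}:=\sum_{i\in j_{p}}t_{p,i},\qquad (\Psi y)_{p,i}:=m_{j_{p}}y_{p}.
\end{equation*}
Strings for $\Fg$ are taken along $\mathbf{i}$, and strings for $\Fk$ along
$\mathbf{j}$.

\subsection{Main result.}

For $b\in\CB(\infty)$ with $t=\str(b)$, we define its \emph{norm} by
\begin{equation*}
N(b):=f_{j_{1}}^{\ba{t}_{1}}f_{j_{2}}^{\ba{t}_{2}}\cdots u_{\Fk}
\in\CB_{\Fk}(\infty).
\end{equation*}

\begin{thm}\label{thm:main}
Let $\omega$ be an admissible diagram automorphism of a symmetrizable Kac-Moody
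algebra $\Fg$, and let $\lambda,\mu,\beta\in\BZ_{\ge0}^{I}$.

{\rm(1)} We have $\str(N(b))=\ba{\str(b)}$ for all $b\in\CB(\infty)$, and $N$ maps
$\LR(\lambda,\mu;\beta)$ into $\LR_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta})$. In
particular,
\begin{equation*}
c(\lambda,\mu;\beta)>0\quad\Longrightarrow\quad
c_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta})>0.
\end{equation*}

{\rm(2)} The map $\res$ sends $\CM(\lambda,\mu;\beta)$ into
$\CM_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta})$, and the image has dimension at
least $\#N(\LR(\lambda,\mu;\beta))$.

{\rm(3)} For all $\lambda',\mu',\beta'\in\BZ_{\ge0}^{J}$, we have
$c_{\Fk}(\lambda',\mu';\beta')\le c(\Psi\lambda',\Psi\mu';\Psi\beta')$.
\end{thm}

\begin{cor}\label{cor:BK}
The conjecture of Belkale and Kumar is true.
\end{cor}

The plan of the proof is the following. In \S\ref{sec:fixed}, we embed
$\CB_{\Fk}(\infty)$ in the fixed point subset of $\CB(\infty)$ and recognize its
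image by strings. In \S\ref{subsec:norm}, we deduce parts (1) and (3), together
with the corollary for admissible $\omega$; this includes all the cases that were
open. Part (2) is proved in \S\ref{subsec:res}. The admissibility assumption is
removed from the corollary in \S\ref{subsec:reg}.

\section{Fixed points of $\CB(\infty)$ under the action of $\omega$.}
\label{sec:fixed}

The automorphism of $U_{q}^{-}(\Fg)$ that permutes the generators by $\omega$
preserves the crystal base and commutes with $\ast$. So $\omega$ acts on
$\CB(\infty)$, with $\omega(u)=u$ and
\begin{equation}\label{eq:omega}
\omega\circ f_{i}=f_{\omega(i)}\circ\omega,\qquad
\ve_{\omega(i)}(\omega b)=\ve_{i}(b),\qquad
\ve_{\omega(i)}^{\ast}(\omega b)=\ve_{i}^{\ast}(b).
\end{equation}

\subsection{The crystal of $\Fk$ as a set of fixed points.}

For $j\in J$, we set
\begin{equation*}
\ti{f}_{j}:=\prod_{i\in j}f_{i}^{m_{j}};
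\end{equation*}
the factors commute by Remark~\ref{rem:comm}. This is the $m_{j}$-th power of the
lowering $\omega$-Kashiwara operator of \cite{NS}. The next proposition is a form
of Kashiwara's similarity theorem \cite{Ka4}. We include a proof, since we need
both $\ve_{i}$ and $\ve_{i}^{\ast}$.

\begin{prop}\label{prop:S}
There is a unique map $S:\CB_{\Fk}(\infty)\to\CB(\infty)$ such that
$S(u_{\Fk})=u$ and $S\circ f_{j}=\ti{f}_{j}\circ S$ for all $j\in J$. It is
injective, it sends $\CB_{\Fk}(\infty)_{\beta'}$ into $\CB(\infty)_{\Psi\beta'}$,
and its values are fixed by $\omega$. Moreover, for $i\in j$,
\begin{equation}\label{eq:S}
\ve_{i}(S(b'))=m_{j}\ve_{j}(b'),\qquad
\ve_{i}^{\ast}(S(b'))=m_{j}\ve_{j}^{\ast}(b').
\end{equation}
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:real} for $(\Fg,\mathbf{i})$ and for
$(\Fk,\mathbf{j})$. For a finitely supported sequence $y$, admissibility and
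\eqref{eq:key} give
\begin{equation}\label{eq:gamma}
\gamma_{p,i}(\Psi y)
=m_{j_{p}}y_{p}+\sum_{q>p}\sum_{i'\in j_{q}}a_{ii'}m_{j_{q}}y_{q}
=m_{j_{p}}\gamma_{p}(y).
\end{equation}

Suppose that $y=\iota_{\Fk}(b')$ and $\Psi y=\iota(b)$ for some
$b\in\CB(\infty)$. We claim that
$\Psi\iota_{\Fk}(f_{j}b')=\iota(\ti{f}_{j}b)$. Let $p$ be the position at which
$f_{j}$ acts on $y$. Take $i\in j$, and set $M:=\gamma_{p,i}(\Psi y)$. By
\eqref{eq:gamma}, the values of $\gamma$ at the earlier positions of the letter
$i$ are at most $M-m_{j}$, and those at the later ones are at most $M$. Now add
$k$ to the entry at $(p,i)$, where $0\le k<m_{j}$. The value at $(p,i)$ becomes
$M+k$, the earlier values become at most $M-m_{j}+2k<M+k$, and the later values
do not change. Hence $f_{i}$ acts at $(p,i)$ all $m_{j}$ times. This does not
affect the values of $\gamma$ for the other letters of $j$, and so the claim
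follows.

Starting from $y=0$ and using the claim inductively, we see that
$S:=\iota^{-1}\circ\Psi\circ\iota_{\Fk}$ is well defined and injective, and that
it has the two defining properties. These properties determine $S$, because the
$f_{j}$ generate $\CB_{\Fk}(\infty)$ from $u_{\Fk}$. They also give the assertion
on weights and, since $\ti{f}_{j}$ commutes with $\omega$, the assertion on fixed
points.

The first equality in \eqref{eq:S} follows from \eqref{eq:gamma}. By uniqueness,
$S$ does not depend on $\mathbf{j}$ or $\mathbf{i}$. So we may choose these to
begin with $j$ and $i$, and then the second equality follows from
Proposition~\ref{prop:real}\,(3).
\end{proof}

\subsection{Strings of fixed points.}

For $b\in\CB(\infty)$, we set $b_{0}:=b$ and
\begin{equation*}
b_{p}:=\Bigl(\prod_{i\in j_{p}}e_{i}^{\ve_{i}(b_{p-1})}\Bigr)b_{p-1}.
\end{equation*}
By Remark~\ref{rem:comm}, we have $\str(b)_{p,i}=\ve_{i}(b_{p-1})$, whatever the
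order within the blocks. By \eqref{eq:omega}, we have
$(\omega b)_{p}=\omega(b_{p})$ for all $p$, and therefore
\begin{equation}\label{eq:perm}
\str(\omega b)_{p,\omega(i)}=\str(b)_{p,i}.
\end{equation}

\begin{lem}\label{lem:image}
We have $\str(S(b'))=\Psi\str(b')$ for all $b'\in\CB_{\Fk}(\infty)$. Conversely,
let $b\in\CB(\infty)$ satisfy $\str(b)=\Psi y$ for a sequence of integers $y$, and
set $b':=f_{j_{1}}^{y_{1}}f_{j_{2}}^{y_{2}}\cdots u_{\Fk}$. Then $b=S(b')$ and
$\str(b')=y$.
\end{lem}

\begin{proof}
Write $b'=f_{j_{1}}^{t}b''$, with $t=\ve_{j_{1}}(b')$. By \eqref{eq:S}, each entry
in the first block of $\str(S(b'))$ equals $m_{j_{1}}t$. Since
$S(b')=\ti{f}_{j_{1}}^{\,t}S(b'')$, we have $S(b')_{1}=S(b'')$. Repeating this
proves the first assertion.

For the converse, we have
$b=\ti{f}_{j_{1}}^{\,y_{1}}\ti{f}_{j_{2}}^{\,y_{2}}\cdots u=S(b')$. Hence
$\Psi\str(b')=\Psi y$ by the first assertion, and $\Psi$ is injective.
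\end{proof}

\section{Proof of the main result.}
\label{sec:proof}

\subsection{Proof of parts (1) and (3).}
\label{subsec:norm}

By Proposition~\ref{prop:S}, for $b'\in\CB_{\Fk}(\infty)$ we have
\begin{equation}\label{eq:iff}
b'\in\LR_{\Fk}(\lambda',\mu';\beta')\iff
S(b')\in\LR(\Psi\lambda',\Psi\mu';\Psi\beta').
\end{equation}
Since $S$ is injective, part (3) follows from \eqref{eq:LR}.

For part (1), let $b\in\LR(\lambda,\mu;\beta)$ and $t:=\str(b)$. Note that every
element of $\CB(\infty)$ belongs to some such set. Consider the product along the
orbit,
\begin{equation*}
\Phi:=G(b)\,G(\omega b)\cdots G(\omega^{r-1}b)\in\CA.
\end{equation*}
By \eqref{eq:omega}, we have
$\omega^{k}b\in\LR(\omega^{k}\lambda,\omega^{k}\mu;\omega^{k}\beta)$. So
Lemma~\ref{lem:str}\,(3) and \eqref{eq:norm} show that $\Phi$ is a nonzero element
of $\CM(\Psi\ba{\lambda},\Psi\ba{\mu};\Psi\ba{\beta})$. By the same lemma and
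\eqref{eq:perm},
\begin{equation*}
\str(\Phi)_{p,i}=\sum_{k=0}^{r-1}t_{p,\omega^{-k}(i)}=m_{j_{p}}\ba{t}_{p},
\end{equation*}
that is, $\str(\Phi)=\Psi\ba{t}$.

The expansion of $\Phi$ in the upper global basis involves only elements of
$\LR(\Psi\ba{\lambda},\Psi\ba{\mu};\Psi\ba{\beta})$. By Lemma~\ref{lem:str}\,(2),
one of them, say $\ti{b}$, has the string $\Psi\ba{t}$. Lemma~\ref{lem:image} now
gives $\ti{b}=S(N(b))$ and $\str(N(b))=\ba{t}$. By \eqref{eq:iff}, we conclude
that $N(b)\in\LR_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta})$. This proves part~(1).

\begin{proof}[Proof of Corollary~\ref{cor:BK} for admissible $\omega$]
If $V(\lambda^{1})\otimes\cdots\otimes V(\lambda^{s})$ has a nonzero invariant,
then there are dominant weights $\nu^{1}=\lambda^{1},\nu^{2},\dots,\nu^{s}=0$ such
that $V(\nu^{k})$ occurs in $V(\nu^{k-1})\otimes V(\lambda^{k})$ for
$2\le k\le s$. By part~(1), $V_{\Fk}(\ba{\nu}{}^{k})$ occurs in
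$V_{\Fk}(\ba{\nu}{}^{k-1})\otimes V_{\Fk}(\ba{\lambda}{}^{k})$ for each such $k$.
Hence the trivial module occurs in
$V_{\Fk}(\ba{\lambda}{}^{1})\otimes\cdots\otimes V_{\Fk}(\ba{\lambda}{}^{s})$.
\end{proof}

\subsection{Proof of part (2).}
\label{subsec:res}

The derivations $D_{i}$, $i\in j$, commute with one another, because the $E_{i}$,
$i\in j$, do. Hence
\begin{equation}\label{eq:D}
D_{j}^{(t)}\circ\res=\res\circ\sum_{\sum_{i\in j}k_{i}=t}\ \prod_{i\in j}
D_{i}^{(k_{i})},
\end{equation}
and the same holds for the starred derivations. If $t>\ba{\lambda}_{j}$, then each
term on the right has $k_{i}>\lambda_{i}$ for some $i$, and so kills
$\CM(\lambda,\mu;\beta)$. The same argument applies to $D_{j}^{\ast}$ and $\mu$.
Since $\res$ sends $\CA_{\beta}$ into $(\CA_{\Fk})_{\ba{\beta}}$, it sends
$\CM(\lambda,\mu;\beta)$ into $\CM_{\Fk}(\ba{\lambda},\ba{\mu};\ba{\beta})$.

The following lemma is close to the computation of valuations in \cite{F}.

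\begin{lem}\label{lem:res}
For every $b\in\CB(\infty)$, the element $\res G(b)$ is nonzero, and its string
is $\str(N(b))$.
\end{lem}

\begin{proof}
Let $t=\str(b)$, and apply \eqref{eq:D} with $j=j_{p}$ to $G(b_{p-1})$. A term
vanishes as soon as $k_{i}>\ve_{i}(b_{p-1})=t_{p,i}$ for some $i$. Thus
$D_{j_{p}}^{\ba{t}_{p}+1}\res G(b_{p-1})=0$. For the exponent $\ba{t}_{p}$, only
the term with $k_{i}=t_{p,i}$ for all $i$ remains. Proposition~\ref{prop:G} and
Remark~\ref{rem:comm} then give
\begin{equation*}
D_{j_{p}}^{(\ba{t}_{p})}\res G(b_{p-1})=\res G(b_{p}).
\end{equation*}
For large $p$, we have $b_{p}=u$ and $\res G(b_{p})=1$. Going backwards, we see
that every $\res G(b_{p})$ is nonzero. Hence
$\str(\res G(b))=\ba{t}=\str(N(b))$.
\end{proof}

Choose one element $b\in\LR(\lambda,\mu;\beta)$ for each value of the norm. The
corresponding elements $\res G(b)$ have distinct strings, and so are linearly
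independent. This proves part (2), and completes the proof of
Theorem~\ref{thm:main}.

\begin{rem}
The proof shows that $\res G(b)$ takes the value $1$ on a monomial in the divided
powers of the $E_{j}$. It therefore remains nonzero modulo every prime.
\end{rem}

\section{Complements and applications.}
\label{sec:app}

\subsection{Subalgebras containing a regular nilpotent element.}
\label{subsec:reg}

In this subsection only, $\Fg$ is finite-dimensional, and $\Fk$ is an arbitrary
semisimple subalgebra. We choose triangular decompositions such that
$\Fn_{\Fk}^{-}\subset\Fn^{-}$, $\Fh_{\Fk}\subset\Fh$, and $\Fn_{\Fk}\subset\Fn$,
and write $\ba{\lambda}$ for the restriction of $\lambda$ to $\Fh_{\Fk}$. A lowest
weight vector $v_{\lambda}^{\ast}\in V(\lambda)^{\ast}$ generates a
$\Fk$-submodule isomorphic to $V_{\Fk}(\ba{\lambda})^{\ast}$. Transposing the
inclusion, we obtain a surjection of $\Fk$-modules
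\begin{equation*}
p_{\lambda}:V(\lambda)\longrightarrow V_{\Fk}(\ba{\lambda}).
\end{equation*}
Under the Borel-Weil theorem, this is the restriction of sections from the flag
variety of $\Fg$ to that of $\Fk$.

We need three known facts. First, an element of $\Fn$ is regular nilpotent if and
only if its coefficient of $E_{i}$ is nonzero for every $i$.

Second, for a highest weight vector $v\in V(\lambda)\otimes V(\mu)$, define
\begin{equation*}
\phi_{v}(X):=\bigl\langle v_{\lambda}^{\ast}\otimes v_{\mu}^{\ast},\,
(1\otimes X)v\bigr\rangle\qquad\text{for }X\in U(\Fn).
\end{equation*}
By \cite[Theorem~2.1]{PRV}, the map $v\mapsto\phi_{v}$ is an isomorphism from the
space of highest weight vectors of weight $\lambda+\mu-\beta$ onto
$\CM(\lambda,\mu;\beta)$.

Third, if $\CM(\lambda,\mu;\beta)\ne0$, then it contains an element $\phi\ne0$
such that
\begin{equation}\label{eq:pos}
\phi(E_{i_{1}}\cdots E_{i_{m}})\ge0\qquad\text{for all words }(i_{1},\dots,i_{m}).
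\end{equation}
In the simply-laced case, every $G(b)$ has this property by Lusztig's positivity
theorem \cite[Theorem~14.4.13]{Lu}. In general, one takes the character of the
simple module over the cyclotomic quiver Hecke algebra that corresponds to an
element of $\LR(\lambda,\mu;\beta)$; see \cite{KL} and \cite[Theorem~7.5]{LV}.

\begin{thm}\label{thm:reg}
The following are equivalent.

{\rm(a)} $\Fn_{\Fk}$ contains a regular nilpotent element of $\Fg$.

{\rm(b)} Whenever $V(\nu)$ occurs in
$V(\lambda^{1})\otimes\cdots\otimes V(\lambda^{s})$, some highest weight vector of
weight $\nu$ has nonzero image under
$p_{\lambda^{1}}\otimes\cdots\otimes p_{\lambda^{s}}$.
\end{thm}

\begin{proof}
Let $v\in V(\lambda)\otimes V(\mu)$ be a highest weight vector. Then
$w:=(p_{\lambda}\otimes p_{\mu})v$ is killed by $\Fn_{\Fk}$, and $\phi_{w}$ is the
restriction of $\phi_{v}$ to $U(\Fn_{\Fk})$. Applying the second fact to $\Fk$, we
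get
\begin{equation}\label{eq:crit}
(p_{\lambda}\otimes p_{\mu})v\ne0\iff\phi_{v}|_{U(\Fn_{\Fk})}\ne0.
\end{equation}

{\bf Step 1.} Assume (b). Let $\varpi_{i}$ be the $i$-th fundamental weight. The
space $\CM(\varpi_{i},\varpi_{i};\alpha_{i})=\CA_{\alpha_{i}}$ is spanned by a
functional that gives the coefficient of $E_{i}$ on $\Fn$, and vanishes on $1$ and
on products of two or more elements of $\Fn$. By \eqref{eq:crit}, it is nonzero on
$\Fn_{\Fk}$. This holds for every $i$, and so a general element of $\Fn_{\Fk}$ is
regular in $\Fg$. Thus (a) holds.

{\bf Step 2.} Assume (a), and let $E$ be the sum of the simple root vectors of
$\Fk$. Its orbit under the Borel subgroup for $\Fk$ is dense in $\Fn_{\Fk}$, and
so $E$ is regular in $\Fg$. Take $h\in\Fh_{\Fk}$ with $[h,E]=2E$. Since $E$
involves every $E_{i}$, we have $\alpha_{i}(h)=2$ for all $i$. It follows that
$E=\sum_{i}z_{i}E_{i}$, with every $z_{i}\ne0$.

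Suppose that $c(\lambda,\mu;\beta)>0$. Choose $v\ne0$ such that $\phi_{v}$
satisfies \eqref{eq:pos}, and set $m:=\sum_{i}\beta_{i}$. Then
\begin{equation*}
\phi_{v}(E^{m})=\prod_{i}z_{i}^{\beta_{i}}\cdot
\sum_{(i_{1},\dots,i_{m})}\phi_{v}(E_{i_{1}}\cdots E_{i_{m}})\ne0.
\end{equation*}
By \eqref{eq:crit}, this proves (b) for $s=2$. The case $s=1$ is clear.

{\bf Step 3.} Let $s>2$. Choose $\nu'$ such that $V(\nu')$ occurs in the product
of the first $s-1$ factors and $V(\nu)$ occurs in $V(\nu')\otimes V(\lambda^{s})$.
By induction, there is a $\Fg$-embedding $\eta$ of $V(\nu')$ into that product
such that
$P:=(p_{\lambda^{1}}\otimes\cdots\otimes p_{\lambda^{s-1}})\circ\eta$ is nonzero
on the highest weight vector. The top eigenspace of $h$ in $V(\nu')$ is
one-dimensional, and so $V_{\Fk}(\ba{\nu'})$ occurs in $V(\nu')$ exactly once. Let
$\pi$ be the projection of the target of $P$ onto its
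$V_{\Fk}(\ba{\nu'})$-isotypic component. Then
$\pi\circ P=\eta'\circ p_{\nu'}$ for an injective $\Fk$-homomorphism $\eta'$.

Now take a highest weight vector $v\in V(\nu')\otimes V(\lambda^{s})$ of weight
$\nu$ as in Step~2. We have
\begin{equation*}
(\pi\otimes1)(P\otimes p_{\lambda^{s}})v
=(\eta'\otimes1)(p_{\nu'}\otimes p_{\lambda^{s}})v\ne0.
\end{equation*}
Hence $(\eta\otimes1)v$ is a vector as required in (b).
\end{proof}

For any diagram automorphism $\omega$, admissible or not, $\Fg^{\omega}$ contains
the regular nilpotent element $\sum_{i}E_{i}$. Taking $\nu=0$ in (b), we obtain
Corollary~\ref{cor:BK} in full. This is a second proof in the admissible case,
although it gives neither the map $N$ nor the bound in
Theorem~\ref{thm:main}\,(2).

\subsection{Tensor cones and saturation factors.}

We return to the setting of Theorem~\ref{thm:main}. Let $\Gamma(\Fg)$ be the set
of rational triples $(\lambda,\mu,\beta)$ having a positive multiple at which $c$
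is defined and positive. A positive integer $d$ is a \emph{saturation factor} for
$\Fg$ if $c(d\lambda,d\mu;d\beta)>0$ for every integral triple in $\Gamma(\Fg)$.

\begin{cor}\label{cor:sat}
We have $\Gamma(\Fk)=\{\ba{x}\mid x\in\Gamma(\Fg)\}=\Psi^{-1}(\Gamma(\Fg))$. If
$d$ is a saturation factor for $\Fg$, then $rd$ is one for $\Fk$.
\end{cor}

\begin{proof}
By parts (1) and (3) of Theorem~\ref{thm:main}, the bar maps $\Gamma(\Fg)$ into
$\Gamma(\Fk)$, and $\Psi$ maps $\Gamma(\Fk)$ into $\Gamma(\Fg)$. Since
$\ba{\Psi y}=ry$, the first assertion follows. If $y\in\Gamma(\Fk)$ is integral,
then so is $\Psi y\in\Gamma(\Fg)$. Hence $c$ is positive at $d\Psi y$, and by
part (1), $c_{\Fk}$ is positive at $rdy$.
\end{proof}

In finite type, the first assertion gives a uniform proof of the comparison of
eigencones mentioned in the Introduction. In infinite type, even the existence of
a saturation factor is not automatic. Ressayre \cite{R} established it for the
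untwisted affine Lie algebras. Every twisted affine Lie algebra arises as $\Fk$
from one of these:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
$\Fg$ & $D_{n+2}^{(1)}$ & $D_{2n}^{(1)}$ & $D_{2n+2}^{(1)}$ & $E_{7}^{(1)}$ &
$E_{6}^{(1)}$\\ \hline
$\Fk$ & $D_{n+1}^{(2)}$ & $A_{2n-1}^{(2)}$ & $A_{2n}^{(2)}$ & $E_{6}^{(2)}$ &
$D_{4}^{(3)}$\\ \hline
$r$ & $2$ & $2$ & $4$ & $2$ & $3$
\end{tabular}
\end{center}
So, by Corollary~\ref{cor:sat}, every twisted affine Lie algebra has a saturation
factor. The case $A_{2}^{(2)}$ is due to Brown and Kumar \cite{BrK}.

\subsection{Comments.}

We close with three examples showing that some natural strengthenings of
Theorem~\ref{thm:main} are false.

\medskip\noindent{\bf Multiplicities can drop.}
Take $\Fg=\mathfrak{sl}_{4}$ and $\Fk=\mathfrak{sp}_{4}$, and let $\theta$ be the
highest root. Then
$\LR(\theta,\theta;\theta)=\{f_{1}f_{2}f_{3}u,\ f_{3}f_{2}f_{1}u\}$. The two
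elements have the same norm, and
$c_{\Fk}(\ba{\theta},\ba{\theta};\ba{\theta})=1$.

\medskip\noindent{\bf Not every triple for $\Fk$ lifts.}
For $\mathfrak{so}_{9}$, the wedge product gives an invariant in
$(\bigwedge^{3}\mathbb{C}^{9})^{\otimes3}$. The only dominant weight of
$\mathfrak{so}_{10}$ that restricts to $\varpi_{3}$ is $\varpi_{3}$. But
$(\bigwedge^{3}\mathbb{C}^{10})^{\otimes3}$ has no invariant, since
$-1\in\mathrm{SO}_{10}$ acts on it by $-1$. Thus the passage to $\Psi$ in part (3)
cannot be avoided.

\medskip\noindent{\bf The analogue for fusion rules fails.}
By \cite{FF}, the fusion coefficient of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$ at
level $\ell$ is the dimension of the space of vectors $w\in V(\mu)_{\nu-\lambda}$
such that $E_{i}^{\lambda_{i}+1}w=0$ for all $i$ and
$E_{\theta}^{\ell-\nu(\theta^{\vee})+1}w=0$. Take $\lambda=\mu=\nu=\theta$ and
$\ell=2$. For both $\mathfrak{sl}_{4}$ and $\mathfrak{sp}_{4}$, this space is
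\begin{equation*}
\{h\in\Fh\mid\alpha_{2}(h)=\theta(h)=0\}.
\end{equation*}
It has dimension $1$ for $\mathfrak{sl}_{4}$ and $0$ for $\mathfrak{sp}_{4}$,
although the embedding has Dynkin index~$1$.

\end{document}
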